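\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\X}{\mathfrak X}

\begin{document}

\title[Fairness and Edge-Connectivity]{Detachments of Hypergraphs:\\ Fairness and Edge-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each vertex of an edge-colored hypergraph is to be split into a prescribed number of subvertices. Bahmanian showed that this can be done fairly, so that degrees and multiplicities are divided as evenly as possible, both overall and in each color. We prove that there is a fair detachment in which the whole hypergraph and all of its color classes simultaneously have the largest edge-connectivity, and the fewest components, that any detachment can give them. We also determine these optimal values. In particular, we extend Nash-Williams' characterization of the graphs with an $\ell$-edge-connected detachment to all hypergraphs, for every $\ell$.

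As applications, we give necessary and sufficient conditions for a complete non-uniform hypergraph to have a factorization with prescribed degrees and edge-connectivities. We show that in Baranyai's theorem every $r$-factor with $r\geq 2$ can be made $r$-edge-connected, and that the same is true for complete multipartite uniform hypergraphs, with one exceptional family.
\end{abstract}

\maketitle

\section{Introduction}

To detach a hypergraph $\F$ is to replace each vertex $u$ by $g(u)$ subvertices and to hand every incidence of $u$ to one of them. Bahmanian \cite[Theorem 4.1]{Bah12} proved that an edge-colored hypergraph has a \textit{fair} detachment, one in which degrees and edge multiplicities are spread as evenly as possible, in the whole hypergraph and in each color class. Our main result (Theorem \ref{main}) says that, under the same hypothesis, fairness costs nothing in edge-connectivity. One fair detachment makes the whole hypergraph and every color class as highly edge-connected as each of them could be made on its own, with no fairness required. A second result (Theorem \ref{char}) says exactly how highly edge-connected that is.

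For uncolored graphs, Nash-Williams \cite{NW85} determined when there is an $\ell$-edge-connected detachment; see \cite{JJ,JS} for 2-vertex-connectivity and local edge-connectivity. Fair detachments of graphs with connected or 2-edge-connected color classes were studied in \cite{BR,Hil,HJRW,NW87,RW}. Johnson \cite{Joh} and Hilton and Johnson \cite{HJ} obtained arbitrary edge-connectivities for factorizations of complete and complete equipartite graphs. For hypergraphs, the strongest earlier theorem we know of is due to Bahmanian \cite[Theorem 1.1]{BahI}. It splits a single vertex fairly, and it decides which color classes can keep their number of components. Theorems \ref{main} and \ref{char} allow all vertices to be split, cover every edge-connectivity, and control the whole hypergraph together with its color classes.

The classical use of fair detachments is to factorize complete hypergraphs, as in the theorems of Baranyai \cite{Bar75,Bar79} and the problem of Berge and Johnson \cite{BJ}. Answering a question of Katona, Bahmanian \cite{Bah14} showed that the $r$-factors in Baranyai's theorem can be made connected when $r\geq 2$, and he later gave non-uniform versions \cite{BahI,BahII}. We show that these factors can be made $r$-edge-connected, which is best possible, and we treat the non-uniform and multipartite problems as well.

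Sections \ref{term} and \ref{amal} contain the definitions. The two theorems are stated in Section \ref{results} and proved in Section \ref{proofs}, and the factorizations are derived in Section \ref{cors}. The proofs rely on no outside results other than the theorems of Menger and Gallai on disjoint paths.

\section{Terminology and definitions}\label{term}

We mostly follow the notation of \cite{Bah12}. The set of positive integers is $\mathbb N$, and $a\approx b$ stands for $\lfloor b\rfloor\leq a\leq\lceil b\rceil$.

A \textit{hypergraph} $\G$ consists of finite sets of \textit{vertices} $V(\G)\neq\varnothing$, \textit{edges} $E(\G)$ and \textit{hinges}. Each hinge attaches one edge to one vertex, and each edge has at least one hinge. An edge may have several hinges at the same vertex. A \textit{singleton edge} is an edge with only one hinge, and a \textit{graph} is a hypergraph in which each edge has exactly two. The \textit{degree} $d(v)$ is the number of hinges at $v$, and $d(X)=\sum_{v\in X}d(v)$. For a multiset $U$ of vertices, the \textit{multiplicity} $m(U)$ counts the edges whose hinges are at the vertices of $U$, with the same repetitions. Exponents indicate repetitions, as in $m(u_1^{m_1},\dots,u_r^{m_r})$, and $m(U_1,\dots,U_r)$ means $m(U_1\cup\dots\cup U_r)$. We call $\G$ \textit{simple} if no edge has two hinges at one vertex. In that case we treat edges as sets of vertices; different edges may still have the same vertex set. For $S\subseteq E(\G)$, the hypergraph $\G-S$ results from deleting the edges of $S$ and their hinges.

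The \textit{incidence graph} $I(\G)$ is the bipartite multigraph with a node for each vertex and each edge of $\G$, and a link for each hinge. Its components are the \textit{components} of $\G$, and $c(\G)$ is their number. For $X\subseteq V(\G)$, let $c(\G,X)$ be the number of components of $I(\G)-X$. Note that an edge with all its hinges in $X$ is by itself a component of $I(\G)-X$.

For $W\subseteq V(\G)$, let $\overline W=V(\G)\setminus W$, and let $\delta(W)$ be the set of edges meeting both $W$ and $\overline W$. We say that $W$ \textit{separates} two vertices if it contains exactly one of them. The \textit{edge-connectivity} of $\G$ is
$$\kappa'(\G)=\min\{|\delta(W)|:\varnothing\neq W\subsetneq V(\G)\},$$
with $\kappa'(\G)=\infty$ if $\G$ has one vertex. If $\kappa'(\G)\geq\ell$, then $\G$ is \textit{$\ell$-edge-connected}.

In a \textit{$k$-edge-colored} hypergraph each edge has one of the colors $1,\dots,k$. The \textit{color class} $\G(j)$ is the spanning sub-hypergraph formed by the edges of color $j$. A subscript, as in $d_{\G(j)}(v)$, names the hypergraph in which a symbol is to be read.

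\section{Amalgamations and detachments}\label{amal}

Let $\F$ be a hypergraph, let $g:V(\F)\to\mathbb N$, and write $g(X)=\sum_{u\in X}g(u)$. Fix a map $\Psi$ from some set onto $V(\F)$ with $|\Psi^{-1}(u)|=g(u)$ for all $u$. The elements of $\Psi^{-1}(u)$ are the \textit{copies} of $u$, and two distinct copies of the same vertex are \textit{twins}. A \textit{$g$-detachment} $\G$ of $\F$ has all the copies as its vertices. It has the same edges, hinges and colors as $\F$, and each hinge at $u$ in $\F$ is at some copy of $u$ in $\G$. In turn, $\F$ is an \textit{amalgamation} of $\G$.

The function $g$ is \textit{simple} if, for every $u$, no edge has more than $g(u)$ hinges at $u$. This is precisely what is needed for a simple $g$-detachment to exist. Define
$$\kappa'_g(\F)=\max_\G\kappa'(\G),\qquad c_g(\F)=\min_\G c(\G),$$
where $\G$ runs over all $g$-detachments of $\F$, and call $\G$ \textit{optimal} if it attains both values. An optimal detachment exists: if $c_g(\F)\geq2$ then every detachment has edge-connectivity $0$, and otherwise a detachment of largest edge-connectivity is connected. If $g$ is simple, there is a simple optimal detachment. Indeed, if an edge has two hinges at $x$, we may move one of them to a twin of $x$ that the edge misses, and this only enlarges the vertex set of the edge.

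For $X\subseteq V(\F)$ put
$$\theta(\F,X)=g(X)+c(\F,X)-d_\F(X).$$
Every $g$-detachment $\G$ satisfies
\begin{equation}\label{lower}
c(\G)\geq\theta(\F,X).
\end{equation}
To see this, delete from $I(\G)$ the $d_\F(X)$ links at $\Psi^{-1}(X)$. Each deletion creates at most one new component, and at least $g(X)+c(\F,X)$ components are present at the end.

\section{Main Results}\label{results}

\begin{theorem}\label{main}
For every $k$-edge-colored hypergraph $\F$ and every simple function $g:V(\F)\to\mathbb N$, some simple $g$-detachment $\G$ of $\F$ has all of the following properties.
\begin{itemize}
\item[\textup{(A1)}] $d_\G(v)\approx d_\F(u)/g(u)$ whenever $v$ is a copy of $u$;
\item[\textup{(A2)}] $d_{\G(j)}(v)\approx d_{\F(j)}(u)/g(u)$ whenever $v$ is a copy of $u$ and $1\leq j\leq k$;
\item[\textup{(A3)}] $m_\G(U_1,\dots,U_r)\approx m_\F(u_1^{m_1},\dots,u_r^{m_r})/\prod_{i=1}^r\binom{g(u_i)}{m_i}$ whenever $u_1,\dots,u_r$ are distinct and each $U_i$ is a set of $m_i$ copies of $u_i$;
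\item[\textup{(A4)}] $m_{\G(j)}(U_1,\dots,U_r)\approx m_{\F(j)}(u_1^{m_1},\dots,u_r^{m_r})/\prod_{i=1}^r\binom{g(u_i)}{m_i}$ for all such $u_i$ and $U_i$, and $1\leq j\leq k$;
\item[\textup{(A5)}] $\kappa'(\G)=\kappa'_g(\F)$ and $c(\G)=c_g(\F)$;
\item[\textup{(A6)}] $\kappa'(\G(j))=\kappa'_g(\F(j))$ and $c(\G(j))=c_g(\F(j))$ for $1\leq j\leq k$.
\end{itemize}
\end{theorem}

Properties (A1)--(A4) are the conclusion of \cite[Theorem 4.1]{Bah12}. We now identify the values in (A5) and (A6). The number of components is given by
\begin{equation}\label{cg}
c_g(\F)=\max_{X\subseteq V(\F)}\theta(\F,X).
\end{equation}
This is in essence Nash-Williams' theorem on connected detachments \cite{NW85}, applied to $I(\F)$; Lemma \ref{comp} proves it in the stronger form that we need.

For edge-connectivity there is also a parity obstruction. Let $\ell\in\mathbb N$, let $u$ be a vertex with $g(u)=2$ and $d_\F(u)=2\ell$, and let $D$ be the set of edges with two hinges at $u$. We call $u$ an \textit{$\ell$-obstacle} if $\ell-|D|$ is odd and one of the following holds:
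\begin{itemize}
\item[(i)] $V(\F)\setminus\{u\}$ can be partitioned into non-empty sets $V_1,V_2$ so that no edge outside $D$ meets both;
\item[(ii)] $\F$ has exactly one other vertex $w$, we have $g(w)=2$, and every edge outside $D$ has exactly one hinge at $u$ and one at $w$.
\end{itemize}
Singleton edges lie in no set $\delta(W)$, so they may be discarded when computing $\kappa'_g$.

\begin{theorem}\label{char}
Let $\F$ be a hypergraph without singleton edges, let $g:V(\F)\to\mathbb N$ be simple with $g(V(\F))\geq2$, and let $\ell\in\mathbb N$. Then $\F$ has an $\ell$-edge-connected $g$-detachment if and only if
\begin{itemize}
\item[\textup{(B1)}] $\F$ is $\ell$-edge-connected;
\item[\textup{(B2)}] $d_\F(u)\geq\ell g(u)$ for each $u\in V(\F)$;
\item[\textup{(B3)}] $\theta(\F-S,X)\leq1$ for each $X\subseteq V(\F)$ and each $S\subseteq E(\F)$ with $|S|<\ell$;
\item[\textup{(B4)}] $\F$ has no $\ell$-obstacle.
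\end{itemize}
\end{theorem}

Consequently, a fair detachment with prescribed lower bounds on the edge-connectivities of $\G,\G(1),\dots,\G(k)$ exists if and only if each of $\F,\F(1),\dots,\F(k)$ whose bound is positive satisfies (B1)--(B4) for that bound, after its singleton edges are discarded.

If $\F$ is a graph and $\ell\geq2$, then (B3) follows from (B1) and (B2). Indeed, if $g(X)\leq1$, then $\theta(\F-S,X)\leq c(\F-S)=1$. If $g(X)\geq2$, then every component of $I(\F)-X$ has at least two links to $X$, so $\theta(\F,X)\leq g(X)-d_\F(X)/2\leq2-\ell$, and deleting an edge of a graph raises $\theta$ by at most one. What remains is the theorem of Nash-Williams \cite{NW85}, with (i) and (ii) as its two exceptional cases. For hypergraphs, (B3) cannot be omitted.

\begin{example}
Let $\F$ have the edges $\{u,w_i\}$ for $1\leq i\leq4$ and the edge $e=\{w_1,w_2,w_3,w_4\}$, with $g(u)=2$ and $g(w_i)=1$. For $\ell=2$, conditions (B1), (B2) and (B4) hold, but $\theta(\F-\{e\},\{u\})=2$.
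\end{example}

Theorem \ref{main} makes each color class and the union of all of them optimal. It cannot be extended to all unions of color classes.

\begin{example}
Let $\F$ be a graph with one vertex $u$ and two loops in each of four colors, and let $g(u)=4$. By (A2) each color class of $\G$ is a perfect matching on four vertices, so two of them coincide. Their union is disconnected, although four loops can be detached into a 4-cycle.
\end{example}

We shall use the following form of Gallai's theorem. For a set $T$ of nodes of a graph, a \textit{$T$-path} is a path with two distinct ends in $T$ and no other node in $T$.

\begin{lemma}[Gallai \cite{Gal}]\label{gallai}
Let $L$ be a finite graph and $T\subseteq V(L)$. The largest number of pairwise node-disjoint $T$-paths in $L$ equals
$$\min_{U\subseteq V(L)}\Big(|U|+\sum_C\big\lfloor|V(C)\cap T|/2\big\rfloor\Big),$$
where $C$ runs over the components of $L-U$.
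\end{lemma}

\section{Proofs of Theorems \ref{main} and \ref{char}}\label{proofs}

In \cite{Bah12,BahI} the subvertices are split off one at a time. We start instead from a complete detachment, and improve it by redistributing edges between two twins. Exchanges of this kind are a familiar device; Bryant \cite{Bry} used them for a short proof of Baranyai's theorem, and we balance degrees in much the same way. The point here is that every improvement we need, including those in edge-connectivity, can be forced by naming disjoint pairs of edges which must go to different twins. Two such requests can always be met at once.

Throughout this section $g$ is simple, and \textit{detachment} means simple $g$-detachment.

\subsection{Switches and flexible families}
Let $x,y$ be twins in a detachment $\G$. Let $D=D_{xy}$ be the set of edges containing both $x$ and $y$, and let $T=T_{xy}$ be the set of edges containing exactly one of them. An \textit{$xy$-switch} of $\G$ is a detachment obtained by choosing afresh, for each edge of $T$, which one of $x,y$ it contains. A switch changes neither $D$ nor $T$, and it does not change $\delta(W)$ unless $W$ separates $x$ and $y$.

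A \textit{pairing} is a set of disjoint 2-subsets of $T$; it need not cover $T$. A switch \textit{splits} a pairing if, in every pair, one edge receives $x$ and the other receives $y$. A non-empty family $\X$ of detachments of $\F$ is \textit{flexible} if, for every $\G\in\X$, all twins $x,y$ and every pairing $M$ of $T_{xy}$, some $xy$-switch of $\G$ that splits $M$ belongs to $\X$.

Let $L=L_{xy}$ be the graph with node set $E(\G)\setminus D$, in which two edges of $\G$ are adjacent if they share a vertex other than $x$ and $y$. Suppose that $L$ has $p$ disjoint paths, each joining two distinct members of $T$, and that a switch $\G'$ splits the pairing formed by their ends. Then the edges on each of these paths connect $x$ to $y$ in $\G'$. Hence
\begin{equation}\label{paths}
|\delta_{\G'}(W)|\geq|D|+p\quad\text{for every $W$ that separates $x$ and $y$.}
\end{equation}

\begin{lemma}\label{switch}
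Let $x,y$ be twins in a detachment $\G$.
\begin{itemize}
\item[\textup{(a)}] Any two pairings of $T$ are split by a common $xy$-switch.
\item[\textup{(b)}] There is a pairing of $T$ such that every $xy$-switch $\G'$ splitting it has $\kappa'(\G')\geq\kappa'(\G)$ and $c(\G')\leq c(\G)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Two pairings form a multigraph on $T$ whose components are paths and even cycles. Assign $x$ and $y$ alternately along each component.

(b) By Menger's theorem there are, for some $p$, both $p$ disjoint paths in $L$ from the edges containing $x$ to the edges containing $y$, and a set $U$ of $p$ nodes of $L$ meeting all such paths. Then $x$ and $y$ lie in different components of $\G-(D\cup U)$. So $|D|+p\geq\kappa'(\G)$, and $|D|+p\geq1$ if $x$ and $y$ lie in one component of $\G$. Pair the two ends of each of the $p$ paths, and let $\G'$ split this pairing. By \eqref{paths}, $\kappa'(\G')\geq\kappa'(\G)$, and if $x,y$ lie in one component of $\G$ then they lie in one component of $\G'$. Since $\G$ and $\G'$ become equal when $x$ and $y$ are identified, $c(\G')\leq c(\G)$.
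\end{proof}

\subsection{Components in a flexible family}
The hypothesis of the next lemma holds for every flexible family. Applied to the family of all detachments, the lemma and \eqref{lower} give \eqref{cg}.

\begin{lemma}\label{comp}
Let $\X$ be a non-empty family of detachments of $\F$. Suppose that whenever $\G\in\X$, twins $x,y$ lie in different components of $\G$, and $e,e'$ are distinct edges containing $x$, some $xy$-switch of $\G$ that splits the pair $\{e,e'\}$ belongs to $\X$. Then $c(\G)=\theta(\F,X)$ for some $\G\in\X$ and some $X\subseteq V(\F)$.
\end{lemma}

\begin{proof}
Let $\X_0$ consist of the members of $\X$ with the fewest components. If $\G\in\X_0$ has twins $x,y$ in different components, and $\G'\in\X$ is an $xy$-switch of $\G$, then
\begin{equation}\label{stay}
\G'\in\X_0,\text{ and $x,y$ lie in different components of $\G'$.}
\end{equation}
This is because $c(\G')$ equals $c(\G)-1$ if $x,y$ lie in one component of $\G'$, and equals $c(\G)$ otherwise.

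Call $u\in V(\F)$ \textit{scattered} in $\G$ if its copies do not all lie in one component, and \textit{cyclic} in $\G$ if some copy of $u$ lies on a cycle of $I(\G)$. A \textit{chain} in $\G$ is a sequence $u_1,\dots,u_r$ of vertices of $\F$, with $r\geq1$, such that $u_1$ is scattered and, for $2\leq i\leq r$, some path $P_i$ of $I(\G)$ joins two copies of $u_i$ and has a copy of $u_{i-1}$ as an inner node. We claim that no chain in a member of $\X_0$ ends in a cyclic vertex. Suppose otherwise, and choose $\G\in\X_0$ and such a chain with $r$ least.

If $r=1$, let $x$ be a copy of $u_1$ on a cycle, let $e,e'$ be its neighbors on that cycle, and let $y$ be a twin of $x$ in another component. A switch splitting $\{e,e'\}$ turns the cycle into a path from $x$ to $y$, contrary to \eqref{stay}.

So $r\geq2$. By minimality, $u_1$ is not cyclic, $u_i\neq u_1$ for $i\geq2$, and none of $P_3,\dots,P_r$ contains a copy of $u_1$. Let $x$ be a copy of $u_1$ on $P_2$, let $e,e'$ be its neighbors on $P_2$, and let $y$ be a twin of $x$ in another component. Take an $xy$-switch $\G'\in\X$ splitting $\{e,e'\}$. In $\G'$ one end of $P_2$ is connected to $x$ and the other to $y$. By \eqref{stay}, $\G'\in\X_0$ and $u_2$ is scattered in $\G'$. The paths $P_3,\dots,P_r$ and all cycles of $I(\G)$ avoid $x$ and $y$, so they survive in $I(\G')$. Thus $u_2,\dots,u_r$ is a shorter chain ending in a cyclic vertex. This proves the claim.

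Now fix $\G\in\X_0$, and let $X$ be the set of last terms of chains in $\G$. If $u\notin X$, then $u$ is not scattered, so any two copies of $u$ are joined by a path. This path avoids $\Psi^{-1}(X)$, since otherwise a chain could be extended by $u$. Hence identifying twins does not merge any components of $I(\G)-\Psi^{-1}(X)$, and this graph has exactly $c(\F,X)$ components. By the claim, each of the $d_\F(X)$ links at $\Psi^{-1}(X)$ is a bridge of $I(\G)$. Deleting them all gives $c(\G)+d_\F(X)=g(X)+c(\F,X)$.
\end{proof}

\subsection{Necessity of (B1)--(B4)}\label{necessity}
Let $\F$, $g$, $\ell$ be as in Theorem \ref{char}, and let $\G$ be an $\ell$-edge-connected $g$-detachment. By Section \ref{amal} we may take $\G$ to be simple. Since $\delta_\F(W)=\delta_\G(\Psi^{-1}(W))$, we have (B1). All degrees of $\G$ are at least $\ell$, which gives (B2). If $|S|<\ell$, then $\G-S$ is a connected detachment of $\F-S$, so \eqref{lower} gives (B3).

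Suppose that $u$ is an $\ell$-obstacle, with copies $x,y$, and put $\mu=\ell-|D|$. In case (i) let $Y_i=\Psi^{-1}(V_i)$, and in case (ii) let $Y_1$ and $Y_2$ consist of one copy of $w$ each. In both cases $Y_1,Y_2$ partition $V(\G)\setminus\{x,y\}$, and no edge outside $D$ meets both. We have $d(x)=d(y)=\ell$, so each of $x,y$ lies in $\mu$ edges of $T$. Every edge of $T$ meets exactly one $Y_i$, and at least $\mu$ of them meet $Y_i$ because $|\delta(Y_i)|\geq\ell$. So exactly $\mu$ do. If $a$ edges of $T$ contain $x$ and meet $Y_1$, then
\begin{equation}\label{parity}
|\delta(Y_1\cup\{x\})|=|D|+2(\mu-a),\qquad|\delta(Y_2\cup\{x\})|=|D|+2a.
\end{equation}
As $\mu$ is odd, one of these is less than $\ell$. This contradiction proves (B4).

\subsection{Critical pairs}
In this subsection $\G$ is a detachment with no singleton edges and with all degrees at least $\ell$. A non-empty proper subset $W$ of $V(\G)$ is \textit{small} if $|\delta(W)|<\ell$. Twins $x,y$ form a \textit{critical pair} if every small set separates them. A critical pair $x,y$ remains critical after any $xy$-switch.

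Let $x,y$ be a critical pair, and let $D\subseteq S\subseteq E(\G)$. The components of $I(\G-S)-\{x,y\}$ will be called \textit{pieces}. They are not affected by $xy$-switches. For a piece $K$, let $V(K)$ and $E(K)$ be the sets of vertices and edges of $\G$ in it. Let $t_x(K)$ and $t_y(K)$ count the edges of $K$ containing $x$ and $y$, respectively, and put $t(K)=t_x(K)+t_y(K)$. Every edge outside $D$ has a vertex other than $x,y$, so $V(K)\neq\varnothing$. The set $V(K)$ is not small, and $\delta(V(K))\subseteq S\cup(E(K)\cap T)$. Therefore
\begin{equation}\label{piece}
t(K)\geq\ell-|S|,\text{ and if equality holds then every edge of $S$ meets $V(K)$.}
\end{equation}
We distinguish two types of critical pairs.
\begin{itemize}
\item \textit{Type I, with the set $S\supseteq D$}: here $|S|=\ell-1$, and $t(K)=1$ for every piece $K$.
\item \textit{Type II}: here $\ell-|D|=2q+1$ with $q\geq1$, and for $S=D$ there are exactly two pieces $K,K'$, with $t_x(K)=t_y(K')=q+1$ and $t_y(K)=t_x(K')=q$.
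\end{itemize}
In type I we say that a piece \textit{hangs at $x$} if $t_x(K)=1$, and otherwise that it hangs at $y$. Since $d(x),d(y)>|S|$, at least one piece hangs at each of $x,y$. In type II we have $d(x)=d(y)=\ell$.

\begin{lemma}\label{types}
Suppose that $\G$ is $(\ell-1)$-edge-connected and belongs to a flexible family with no $\ell$-edge-connected member. Then every critical pair of $\G$ has type I or type II.
\end{lemma}

\begin{proof}
Let $x,y$ be critical, and let $p$ be the largest number of disjoint $T$-paths in $L$. If $|D|+p\geq\ell$, then by \eqref{paths} the family contains an $\ell$-edge-connected switch of $\G$. So $|D|+p<\ell$. Let $U$ attain the minimum in Lemma \ref{gallai}, and put $S=D\cup U$ and $\mu=\ell-|S|$. The node sets of the components of $L-U$ are the non-empty sets $E(K)$, where $K$ is a piece. Hence
$$\sum_K\lfloor t(K)/2\rfloor\leq\mu-1,$$
and in particular $\mu\geq1$. Moreover, $t(K)\geq\mu$ for each $K$ by \eqref{piece}, and
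$$\sum_Kt(K)\geq d(x)+d(y)-|S|-|D|\geq2\mu+|U|.$$
If $\mu=1$, then every $t(K)$ equals $1$ and the pair has type I.

Let $\mu\geq2$. With at most one piece the two displayed inequalities contradict each other. With three or more pieces the first one fails, as $3\lfloor\mu/2\rfloor\geq\mu$. So there are two pieces $K,K'$, and the first inequality forces $\mu=2q+1$ and $t(K)=t(K')=\mu$. The second then gives $U=\varnothing$ and $d(x)=d(y)=\ell$. Putting $a=t_x(K)$, we get $t_y(K')=a$ and $t_y(K)=t_x(K')=\mu-a$. Thus \eqref{parity} holds for $Y_1=V(K)$ and $Y_2=V(K')$. Since $\G$ is $(\ell-1)$-edge-connected, $a\in\{q,q+1\}$, and the pair has type II.
\end{proof}

\begin{lemma}\label{unique}
If $x,y$ is a critical pair of type I or II, then exactly one small set $A$ contains $x$, and $|\delta(A)|=\ell-1$. In type I, $\delta(A)=S$ and $\G-S$ has exactly two components, with vertex sets $A$ and $\overline A$. In type II, $A=V(K)\cup\{x\}$.
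\end{lemma}

\begin{proof}
\textit{Type I.} One component of $\G-S$ consists of $x$ and the pieces hanging at $x$, and the only other consists of $y$ and the pieces hanging at $y$. The vertex set $A$ of the first is small, since $\delta(A)\subseteq S$. Let $W$ be any small set containing $x$, so that $y\notin W$. Let $S_1$ consist of the edges of $S$ contained in $W$, and $S_0$ of those contained in $\overline W$.

Suppose that $S_0\neq\varnothing$, and let $K$ hang at $x$. By \eqref{piece}, $V(K)\setminus W$ is non-empty. It does not separate $x,y$, so $|\delta(V(K)\setminus W)|\geq\ell$. An edge of $\delta(V(K)\setminus W)$ lies in $S\setminus S_1$ or in $E(K)$. In the latter case it is contained in $V(K)\cup\{x\}$, and so it belongs to $\delta(W)$. Therefore
$$|E(K)\cap\delta(W)|\geq\ell-|S\setminus S_1|=|S_1|+1.$$
Symmetrically, if $S_1\neq\varnothing$, then each piece hanging at $y$ has at least $|S_0|+1$ edges in $\delta(W)$.

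If $S_0$ and $S_1$ are both non-empty, we obtain
$$|\delta(W)|\geq(|S|-|S_0|-|S_1|)+(|S_1|+1)+(|S_0|+1)>\ell.$$
If only $S_0$ is non-empty, then $\delta(W)$ contains every edge of $S$ through $x$ and an edge from every piece hanging at $x$, so $|\delta(W)|\geq d(x)\geq\ell$. Likewise $|\delta(W)|\geq d(y)\geq\ell$ if only $S_1$ is non-empty. As $W$ is small, $S_0=S_1=\varnothing$. Thus $\delta(W)=S$, and $W=A$.

\textit{Type II.} For $A=V(K)\cup\{x\}$ we have $|\delta(A)|=|D|+2q=\ell-1$. Let $W$ be a small set containing $x$. Then $y\notin W$ and $D\subseteq\delta(W)$. If $V(K)\subseteq W$, then exactly $q$ edges of $K$ lie in $\delta(W)$. If not, then $|\delta(V(K)\setminus W)|\geq\ell$. Each edge counted here lies in $D$, or is one of the $q$ edges of $K$ through $y$, or lies in $E(K)\cap\delta(W)$; so at least $q+1$ edges of $K$ lie in $\delta(W)$. In the same way $K'$ has at least $q$ edges in $\delta(W)$, with equality only if $V(K')\subseteq\overline W$. Since $|\delta(W)|\leq|D|+2q$, we conclude that $W=A$.
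\end{proof}

In the situation of Lemma \ref{unique}, $\G$ is $(\ell-1)$-edge-connected and its only small sets are $A$ and $\overline A$. So \textit{all} twins separated by $A$ form critical pairs.

\begin{lemma}\label{second}
Suppose that $\G$ belongs to a flexible family with no $\ell$-edge-connected member, and that $x,y$ is a critical pair of type II, with $K$, $K'$, $A$ as above. Let $x'\in A$ and $y'\in\overline A$ be twins with $(x',y')\neq(x,y)$. Then
\begin{itemize}
\item[\textup{(a)}] $x'\in V(K)$, $y'\in V(K')$, $d(x')=d(y')=\ell$, and every edge of $D_{xy}$ contains $x'$ and $y'$;
\item[\textup{(b)}] every edge of $K$ through $y$ equals $\{x',y\}$, and every edge of $K'$ through $x$ equals $\{x,y'\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The edges of $\delta(A)$ are of three kinds: the edges containing $x$ and $y$; the $q$ edges $e$ of $K'$ through $x$, for which $e\cap A=\{x\}$ and $y\notin e$; and the $q$ edges $f$ of $K$ through $y$, for which $f\cap\overline A=\{y\}$ and $x\notin f$. Let $e$ and $f$ be any edges of the last two kinds.

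By Lemma \ref{types}, the critical pair $x',y'$ has type I or II. Suppose that it has type I. Its set is then $\delta(A)$. A piece hanging at $x'$ has its vertices in $A\setminus\{x'\}$, and it meets $e$ by \eqref{piece}, so it contains $x$. Hence exactly one piece hangs at $x'$, and $x'\neq x$. But then $x'\notin e$ and $d(x')\leq1+|\delta(A)\setminus\{e\}|=\ell-1$, a contradiction.

So $x',y'$ has type II, and $d(x')=d(y')=\ell$. The description of $\delta(A)$ now applies to this pair too: each edge of $\delta(A)$ contains both $x'$ and $y'$, or meets $A$ exactly in $x'$, or meets $\overline A$ exactly in $y'$. If $x'=x$, then $y'\neq y$ and $f$ contains neither $x'$ nor $y'$, which is impossible. Thus $x'\neq x$, and likewise $y'\neq y$. For an edge containing $x$ and $y$, only the first of the three possibilities remains, which proves (a). Since $x'\notin e$, we have $e\cap\overline A=\{y'\}$, so $e=\{x,y'\}$. Similarly $f=\{x',y\}$.
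\end{proof}

\subsection{Edge-connectivity in a flexible family}
The family of all detachments is flexible, so the next lemma completes the proof of Theorem \ref{char}.

\begin{lemma}\label{flex}
Let $\F$, $g$, $\ell$ be as in Theorem \ref{char}, and assume \textup{(B1)--(B4)}. Then every flexible family $\X$ of detachments of $\F$ has an $\ell$-edge-connected member.
\end{lemma}

\begin{proof}
Suppose that $\X$ has no such member.

\textit{Step 1: We may assume that all degrees in all members of $\X$ are at least $\ell$.}
Every pairing of $T_{xy}$ extends to one that misses at most one edge, and a switch splitting the extension has $|d(x)-d(y)|\leq1$. So in a member of $\X$ minimizing $\sum_vd(v)^2$, the degrees of twins differ by at most one, and by (B2) all degrees are at least $\ell$. The same extension shows that the members of $\X$ with all degrees at least $\ell$ form a flexible family. Replace $\X$ by that family.

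\textit{Step 2: We may assume that some $(\ell-1)$-edge-connected member of $\X$ has a critical pair.}
By (B1), any detachment becomes $\ell$-edge-connected if $\ell$ edges $\{x,y\}$ are added for all twins $x,y$. Let $s\geq1$ be least such that some $\G\in\X$ becomes $\ell$-edge-connected after adding $s$ edges $e_1,\dots,e_s$, each consisting of two twins. Let $\G^+$ be $\G$ with $e_1,\dots,e_{s-1}$ added. Then $\G^+$ is $(\ell-1)$-edge-connected, and the ends of $e_s$ form a critical pair in it. It is a detachment of a hypergraph $\F^+$, obtained from $\F$ by adding $s-1$ loops (edges with exactly two hinges, both at one vertex), and $g$ is simple for $\F^+$.

Let $\X^+$ be the family of detachments of $\F^+$ whose restriction to $E(\F)$ lies in $\X$. By the choice of $s$, it has no $\ell$-edge-connected member, and its members have all degrees at least $\ell$. It is flexible: first split the pairs made of two old edges, using the flexibility of $\X$, and then split every other pair by placing its new edges suitably.

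Clearly $\F^+$ satisfies (B1) and (B2). Adding a loop at $u$ lowers $\theta(\,\cdot\,,X)$ by one if $u\in X$, and leaves it unchanged otherwise. So $\theta(\F^+-S,X)\leq\theta(\F-(S\cap E(\F)),X)$, and $\F^+$ satisfies (B3). Suppose that $u$ is an $\ell$-obstacle of $\F^+$. No loop was added at $u$, because $d_\F(u)\geq2\ell=d_{\F^+}(u)$. In case (i) it follows that $u$ is an $\ell$-obstacle of $\F$, and in case (ii) it follows that $\F^+=\F$. Both contradict (B4) for $\F$. So we may replace $\F$ and $\X$ by $\F^+$ and $\X^+$.

By Lemma \ref{types}, some member of $\X$ now has a critical pair of type I or II. We rule out both.

\textit{Step 3: No member of $\X$ has a critical pair of type II.}
Suppose that $x,y$ is such a pair in $\G\in\X$, with $D$, $T$, $q$, $K$, $K'$, $A$ as above, and let $u=\Psi(x)$. If $A$ separates no other pair of twins, then $g(u)=2$, and $\Psi(V(K))$, $\Psi(V(K'))$ partition $V(\F)\setminus\{u\}$. Then $u$ is an $\ell$-obstacle of kind (i). So there are twins $x',y'$ as in Lemma \ref{second}.

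Call an edge of $E(K)\cap T$ \textit{stray} if it is neither $\{x,x'\}$ nor $\{y,x'\}$. This property is not affected by $xy$-switches. Suppose that two edges are stray. Choose $q$ disjoint pairs in $E(K)\cap T$, one of them formed by these two edges, and $q$ disjoint pairs in $E(K')\cap T$. Let $\G'\in\X$ be an $xy$-switch splitting all these pairs. In $\G'$, each of $x,y$ lies in at least $q$ edges of each piece and has degree at least $\ell$. So $x,y$ again has type II, possibly with the roles of $x$ and $y$ exchanged. Let $z$ be the one of $x,y$ that lies in exactly $q$ edges of $K$ in $\G'$. By Lemma \ref{unique}, the small sets of $\G'$ separate $x'\in V(K)$ from $y'\in V(K')$. So by Lemma \ref{second}(b), every edge of $K$ through $z$ in $\G'$ equals $\{z,x'\}$. But one of the two stray edges contains $z$, a contradiction.

Hence at most one edge is stray. In $\G$, the vertex $x'$ lies in all edges of $D$ and in at least $2q$ edges of the form $\{x,x'\}$ or $\{y,x'\}$. Since $d(x')=\ell$, it lies in at most one further edge. Put $Y=V(K)\setminus\{x'\}$. An edge of $\delta(Y)$ belongs to $D$, or is stray, or is this further edge. So $|\delta(Y)|\leq|D|+2<\ell$. As $Y$ does not separate $x,y$, it must be empty. Thus $V(K)=\{x'\}$, and by symmetry $V(K')=\{y'\}$. Finally, $x'$ is not a twin of $y$, by Lemma \ref{second}(a) applied to $(x',y)$. So $u$ is an $\ell$-obstacle of kind (ii), with $w=\Psi(x')$. This contradicts (B4).

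\textit{Step 4: No member of $\X$ has a critical pair of type I.}
Suppose that some member has such a pair, with the set $S$. Keep $S$ fixed, and let $\X_S$ consist of all $\G\in\X$ that have a critical pair of type I with this set. By Lemma \ref{unique}, $c(\G-S)=2$ for all $\G\in\X_S$.

Let $\G\in\X_S$, and let $x,y$ be any twins in different components of $\G-S$. They form a critical pair by Lemma \ref{unique}. By Lemma \ref{types} and Step 3 the pair has type I, and by Lemma \ref{unique} its set is $S$. Every $xy$-switch of $\G$ that lies in $\X$ therefore lies in $\X_S$, because the pair stays critical and the pieces and the numbers $t(K)$ do not change. Since $\X$ is flexible, the family $\{\G-S:\G\in\X_S\}$ of detachments of $\F-S$ satisfies the hypothesis of Lemma \ref{comp}. Hence $\theta(\F-S,X)=2$ for some $X$. As $|S|=\ell-1$, this contradicts (B3).
\end{proof}

\begin{lemma}\label{opt}
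For any hypergraph $\F$ and any simple $g$, every flexible family of detachments of $\F$ has an optimal member.
\end{lemma}

\begin{proof}
We may assume that $g(V(\F))\geq2$. If $c_g(\F)\geq2$, then $\kappa'_g(\F)=0$, and the assertion follows from Lemma \ref{comp} and \eqref{lower}. Otherwise let $\ell=\kappa'_g(\F)\geq1$. Delete the singleton edges from $\F$ and from all members of the family. The family stays flexible and no edge-connectivity changes. By Subsection \ref{necessity}, (B1)--(B4) hold. By Lemma \ref{flex}, some member is $\ell$-edge-connected, and therefore optimal.
\end{proof}

\subsection{Balancing degrees and multiplicities}
From now on $\F$ is $k$-edge-colored. Call two sets of vertices of a detachment \textit{similar} if, for every $u$, they contain equally many copies of $u$. The right side of (A3) is the average of $m_\G$ over a class of similar sets. So (A3) says that the multiplicities of similar sets differ by at most one. Likewise (A1) says that the degrees of twins differ by at most one, and (A2) and (A4) say the same things in each color. We write $W+x$ for $W\cup\{x\}$.

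For twins $x,y$ in a detachment $\G$, we define two kinds of pairings of $T$.
\begin{itemize}
\item A \textit{color pairing} $N$ is built as follows. For each color $j$, take a pairing given by Lemma \ref{switch}(b) for $\G(j)$. Add pairs of edges of equal color for as long as possible, and then add arbitrary pairs for as long as possible.
\item For $W\subseteq V(\G)\setminus\{x,y\}$, let $T_W$ be the set of edges equal to $W+x$ or $W+y$. These sets partition $T$. A \textit{parallel pairing} $P$ is built inside each $T_W$ separately, by pairing edges of equal color for as long as possible, and then pairing the remaining edges of $T_W$ for as long as possible.
\end{itemize}
An $xy$-switch is \textit{balanced} if it splits a color pairing and a parallel pairing. By Lemma \ref{switch}(a), balanced switches exist for all twins. A balanced switch replaces each of the pairs of numbers
\begin{gather*}
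\big(d_\G(x),d_\G(y)\big),\qquad\big(d_{\G(j)}(x),d_{\G(j)}(y)\big),\\
\big(m_\G(W+x),m_\G(W+y)\big),\qquad\big(m_{\G(j)}(W+x),m_{\G(j)}(W+y)\big)
\end{gather*}
by two integers that have the same sum and differ by at most one. It changes no other degree or multiplicity. Together with Lemma \ref{switch}(b), this shows that
\begin{equation}\label{keep}
\text{balanced switches preserve each of (A1), (A2), (A3), (A4) and (A6).}
\end{equation}

\begin{lemma}\label{fair}
Every detachment can be transformed, by a sequence of balanced switches, into one that satisfies \textup{(A1)--(A3)}.
\end{lemma}

\begin{proof}
Among the detachments that can be reached, call \textit{extremal} those that minimize
$$\sum_vd_\G(v)^2+\sum_{j=1}^k\sum_vd_{\G(j)}(v)^2+\sum_{U\subseteq V(\G)}m_\G(U)^2.$$
A balanced switch never increases this sum. It decreases the sum if the two numbers in a pair of one of the first three kinds above differ by two or more. Hence an extremal $\G$ satisfies (A1) and (A2), and
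\begin{equation}\label{local}
|m_\G(W+x)-m_\G(W+y)|\leq1\quad\text{for all twins $x,y$ and all $W$ avoiding them.}
\end{equation}

Suppose that an extremal detachment fails (A3). Choose an extremal $\G$ and similar sets $U,U'$ with $m_\G(U)\geq m_\G(U')+2$, so that $|U\setminus U'|$ is least. By \eqref{local}, $|U\setminus U'|\geq2$. Take twins $x\in U\setminus U'$ and $y\in U'\setminus U$, and put $W=U\setminus\{x\}$ and $W'=U'\setminus\{y\}$. Then $W$ and $W'$ are distinct similar sets avoiding $x$ and $y$, and $|W\setminus W'|=|U\setminus U'|-1$. By minimality,
$$m_\G(W+z)\leq m_\G(W'+z)+1\quad\text{for }z\in\{x,y\}.$$
With \eqref{local} and $a=m_\G(W'+y)$, this forces
$$m_\G(W+x)=a+2,\qquad m_\G(W+y)=m_\G(W'+x)=a+1.$$
So $|T_W|=2a+3$ and $|T_{W'}|=2a+1$, and a parallel pairing misses one edge $e\in T_W$ and one edge $e'\in T_{W'}$. Add the pair $\{e,e'\}$ to it. By Lemma \ref{switch}(a), some switch $\G'$ splits both this enlarged pairing and a color pairing. This switch is balanced, so $\G'$ is extremal. If $z$ is the one of $x,y$ that $e$ receives, then $m_{\G'}(W+z)=a+2$ and $m_{\G'}(W'+z)=a$. This contradicts the minimality of $|U\setminus U'|$.
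\end{proof}

\subsection{A detachment satisfying (A1)--(A6)}
Call a detachment \textit{good} if it satisfies (A1)--(A4) and (A6). We first construct one. For each $j$, take an optimal detachment of $\F(j)$ and apply Lemma \ref{fair} to it, as a hypergraph with one color. By \eqref{keep} it stays optimal. The union of the $k$ resulting detachments is a detachment of $\F$ satisfying (A4) and (A6). Apply Lemma \ref{fair} to this union. By \eqref{keep}, the outcome is good.

Let $\X$ be the family of detachments $\G$ of $\F$ for which there is a good detachment $\G_0$ with $m_\G(U)=m_{\G_0}(U)$ for all $U$. We claim that $\X$ is flexible. Let $\G\in\X$, let $x,y$ be twins, and let $M$ be a pairing of $T$. Apart from colors, $\G$ and $\G_0$ differ only in the names of their edges, and renaming carries pairings and switches of one to those of the other. So we may assume that $\G$ is good.

Take a color pairing $N$ and a parallel pairing $P$. The pairs of $M$ and $P$ form a multigraph $J$ on $T$, whose components are paths and even cycles. A component of $J$ contains at most two edges of $T$ that are missed by $P$. If it contains two, they are the ends of a path that starts and finishes with a pair of $M$, and this path has odd length. For each such component add these two ends, as a new pair, to $P$. Call the resulting pairing $P'$. By Lemma \ref{switch}(a), some switch $\G'$ splits $N$ and $P'$. It is balanced, so $\G'$ is good by \eqref{keep}.

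Now define a second switch $\G''$ by assigning $x$ and $y$ alternately along each component of $J$, in such a way that $\G''$ agrees with $\G'$ on the edges missed by $P$. This is possible: when a component has two such edges, they are at odd distance in $J$ and receive different twins in $\G'$. The switch $\G''$ splits both $M$ and $P$. In each of $\G'$ and $\G''$, a pair of $P$ inside $T_W$ supplies one edge $W+x$ and one edge $W+y$, and the two detachments agree on all other edges. Hence $m_{\G''}(U)=m_{\G'}(U)$ for all $U$, and $\G''\in\X$. This proves the claim.

By Lemma \ref{opt}, $\X$ has an optimal member. The values of $\kappa'$ and $c$ depend only on the multiplicities, so a good detachment with the same multiplicities also satisfies (A5). Theorem \ref{main} is proved. \qed

\section{Corollaries}\label{cors}

Let $n\geq2$, and let $\Lambda=[\lambda_1\dots\lambda_m]^T$ and $H=[h_1\dots h_m]^T$ be vectors of positive integers, where the $h_j$ are distinct and at most $n$. As in \cite{Bah12}, $\Lambda K_n^H$ is the simple hypergraph on $n$ vertices whose edges are the $h_j$-sets, each taken $\lambda_j$ times, for $1\leq j\leq m$. Let $Q=[q_1\dots q_k]^T$ and $R=[r_1\dots r_k]^T$ be vectors of non-negative integers. A \textit{$(Q,R)$-factorization} is a decomposition into spanning sub-hypergraphs $\G_1,\dots,\G_k$ such that all degrees of $\G_i$ lie between $q_i$ and $r_i$. When $Q=R$ it is an \textit{$R$-factorization}. Vectors are compared entry by entry.

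For a non-negative integer matrix $A=[a_{ij}]_{k\times m}$, let $b_{i1}\geq b_{i2}\geq\cdots$ be the list in which each $h_j\geq2$ is written $a_{ij}$ times. The following theorem is \cite[Theorem 6.3]{Bah12} when all $\ell_i$ are $0$; for connected factors see \cite{BahI,BahII}.

\begin{theorem}\label{nonuniform}
Let $\ell_1,\dots,\ell_k$ be non-negative integers. Then $\Lambda K_n^H$ has a $(Q,R)$-factorization in which each $\G_i$ is $\ell_i$-edge-connected if and only if there is a non-negative integer matrix $A=[a_{ij}]_{k\times m}$ such that $nQ\leq AH\leq nR$, $\sum_{i=1}^ka_{ij}=\lambda_j\binom n{h_j}$ for $1\leq j\leq m$, and
\begin{equation}\label{sizes}
\sum_{t\geq1}b_{it}\geq\ell_in\quad\text{and}\quad\sum_{t\geq\ell_i}(b_{it}-1)\geq n-1\qquad\text{whenever }\ell_i\geq1.
\end{equation}
For any such $A$, the factorization can be chosen so that $\G_i$ has $a_{ij}$ edges of size $h_j$.
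\end{theorem}

\begin{proof}
Given $A$, let $\F$ have a single vertex $v$, and $a_{ij}$ edges of color $i$ with $h_j$ hinges, for all $i,j$. Put $g(v)=n$, so that $g$ is simple. For $\ell_i\geq1$, apply Theorem \ref{char} to $\F(i)$ without its singleton edges. Conditions (B1) and (B4) hold because there is only one vertex, and (B2) is the first inequality of \eqref{sizes}. Condition (B3) is trivial for $X=\varnothing$. For $X=\{v\}$ it is most restrictive when $S$ consists of the $\ell_i-1$ largest edges, and it is then the second inequality. Thus \eqref{sizes} says that $\kappa'_g(\F(i))\geq\ell_i$ for all $i$.

For the necessity, let $a_{ij}$ be the number of edges of size $h_j$ in $\G_i$. Summing the degrees in each factor, and counting the edges of each size, gives the first two conditions. Since $\G_i$ is a $g$-detachment of $\F(i)$, we get \eqref{sizes}.

For the sufficiency, let $\G$ be the detachment of $\F$ given by Theorem \ref{main}. By (A3), every $h_j$-set has multiplicity $\lambda_j$, so $\G$ is $\Lambda K_n^H$. By (A2) its color classes form a $(Q,R)$-factorization, and by (A6) they have the required edge-connectivities.
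\end{proof}

For $m=1$ we write $\lambda K_n^h$. Here the edge-connectivity of each factor can be made equal to its minimum degree, as soon as that degree is at least two. Regular factors of the graph $K_n$ were treated by Johnson \cite{Joh}.

\begin{theorem}\label{uniform}
Let $2\leq h\leq n$, and let $a_1,\dots,a_k$ be non-negative integers with sum $\lambda\binom nh$. Then $\lambda K_n^h$ can be decomposed into spanning sub-hypergraphs $\G_1,\dots,\G_k$ such that $\G_i$ has $a_i$ edges, $d_{\G_i}(v)\approx ha_i/n$ for every $v$, and
$$\kappa'(\G_i)=\lfloor ha_i/n\rfloor\quad\text{whenever }ha_i\geq2n.$$
In particular, $\lambda K_n^h$ has an $R$-factorization in which every $\G_i$ with $r_i\geq2$ is $r_i$-edge-connected if and only if $h\mid nr_i$ for all $i$ and $\sum_ir_i=\lambda\binom{n-1}{h-1}$.
\end{theorem}

\begin{proof}
Suppose that $\ell=\lfloor ha_i/n\rfloor\geq2$. Then $ha_i\geq\ell n$, $a_i\geq\ell$ and $h-1\geq h/\ell$, so
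$$(a_i-\ell+1)(h-1)\geq h-1+(a_i-\ell)\frac h\ell=\frac{ha_i}\ell-1\geq n-1.$$
Thus \eqref{sizes} holds with $\ell_i=\ell$. Put $\ell_i=0$ for the other colors, and apply Theorem \ref{nonuniform} with the degree bounds $\lfloor ha_i/n\rfloor$ and $\lceil ha_i/n\rceil$. Since edge-connectivity never exceeds minimum degree, the first assertion follows. For the second, take $a_i=nr_i/h$; the necessity comes from counting.
\end{proof}

Finally, $\lambda K^h_{n\times p}$ has $n$ parts of $p$ vertices each, and its edges are the $h$-sets that meet $h$ different parts, each taken $\lambda$ times. For simple graphs the next result is due to Hilton and Johnson \cite{HJ}.

\begin{theorem}
Let $2\leq h\leq n$, $p\geq2$ and $r_1,\dots,r_k\in\mathbb N$. Then $\lambda K^h_{n\times p}$ has an $R$-factorization in which every $\G_i$ with $r_i\geq2$ is $r_i$-edge-connected if and only if
\begin{itemize}
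\item[\textup{(a)}] $h\mid npr_i$ for all $i$, and $\sum_ir_i=\lambda\binom{n-1}{h-1}p^{h-1}$;
\item[\textup{(b)}] if $n=p=2$, then no $r_i\geq3$ is odd.
\end{itemize}
\end{theorem}

\begin{proof}
Counting gives the necessity of (a). If $n=p=2$, then $h=2$, and amalgamating each part of an $r$-regular factor gives two vertices joined by $2r$ edges. For odd $r$ this graph has an $r$-obstacle, so (b) is necessary.

For the sufficiency, let $\F=\lambda p^hK_n^h$. By (a) and Theorem \ref{uniform}, we can color $\F$ so that each $\F(i)$ is $pr_i$-regular and $pr_i$-edge-connected. Put $g(u)=p$ for all $u$, and let $\G$ be given by Theorem \ref{main}. By (A3) and (A2), $\G$ is $\lambda K^h_{n\times p}$ and $\G(i)$ is $r_i$-regular. By (A6), it remains to check (B1)--(B4) for $\F(i)$ with $\ell=r$, where $r=r_i\geq2$.

Conditions (B1) and (B2) are clear. An obstacle of kind (i) would give $|\delta(V_1)|+|\delta(V_2)|\leq2r$, although $\F(i)$ is $2r$-edge-connected. An obstacle of kind (ii) is excluded by (b).

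For (B3), let $|S|<r$. The case $X=\varnothing$ follows from (B1), so let $X\neq\varnothing$, and put $d=d_{\F(i)-S}(X)$ and $c=c(\F(i)-S,X)$. We must show that $d-c\geq p|X|-1$. A component of $I(\F(i)-S)-X$ has $h$ links to $X$ if it contains no vertex, and at least $pr-|S|\geq3$ links to $X$ otherwise. So $c\leq d/2$, and $c\leq d/3$ if $h\geq3$. Also $d\geq(pr-r+1)|X|$. There are three cases.
\begin{itemize}
\item If $r\geq3$, then $d-c\geq d/2\geq(3p-2)|X|/2\geq p|X|$.
\item If $r=2$ and $h\geq3$, then $d-c\geq2d/3\geq2(2p-1)|X|/3\geq p|X|$.
\item If $r=h=2$, then $d\geq2p|X|-2$, so $d-c\geq d/2\geq p|X|-1$.
\end{itemize}
Thus (B3) holds in every case.
\end{proof}

\end{document}
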